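# A one-step proof of the Dutkay–Lai uniformity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Lai proved that if a measure $\mu$ has a frame measure with bounds $A,B$, then the density with respect to $\mu$ of any translated piece of $\mu$ is at most $B/A$. We prove this by applying each frame inequality once, with no approximation, truncation or limit. Their sharp bound for absolutely continuous measures then follows from Fubini's theorem. Both proofs are self-contained.

## 1. The theorem and its known proofs

Let $\mu$ be a nonzero finite positive Borel measure on $\mathbb R^d$. For $f\in L^2(\mu)$ write
$$\widehat{f\mu}(t)=\int f(x)e^{-2\pi i t\cdot x}\,d\mu(x).$$
Following [DHW], a positive Borel measure $\nu$ is a *frame measure* for $\mu$ with bounds $A,B\in(0,\infty)$ if
$$A\int|f|^2\,d\mu\;\le\;\int|\widehat{f\mu}|^2\,d\nu\;\le\;B\int|f|^2\,d\mu\qquad\text{for all }f\in L^2(\mu).\tag{1}$$
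It is *tight* if $A=B$. Fourier frames correspond to $\nu=\sum_{\lambda\in\Lambda}\delta_\lambda$.

The main theorem of Dutkay and Lai has a general form and a form for densities. Theorem numbers in [DL] refer to the arXiv version.

**Theorem 1** ([DL, Theorem 1.2]). *Assume (1). Let $F$ be a Borel set, let $a\in\mathbb R^d$, and put $\omega(S)=\mu((S\cap F)+a)$. If $\omega\ll\mu$, then*
$$\Big\|\frac{d\omega}{d\mu}\Big\|_{L^\infty(\mu)}\le\frac BA .$$

**Theorem 2** ([DL, Theorem 1.3 and Corollary 1.4]). *Assume (1), with $d\mu=g\,dx$. Then*
$$\frac{\operatorname{ess\,sup}_\mu g}{\operatorname{ess\,inf}_\mu g}\le\frac BA .$$
*In particular, $g$ is essentially bounded above and away from zero on $\{g>0\}$. If $A=B$, then $g$ is a.e. constant on this set.*

### Previous work

Dutkay and Lai prove Theorem 1 by approximation. With $h=d\omega/d\mu$, they reduce to the case $1\le M=\|h\|_\infty<\infty$ and choose a set on which $h$ is within $\varepsilon$ of $M$. They estimate the error made on the Fourier side when $h$ is replaced by $M$, bound a quotient of norms from both sides, and let $\varepsilon\to0$.

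For Theorem 2 they choose two more approximate level sets. They prove that a translate of one meets the other in positive measure, using convolution and analyticity of Fourier transforms. The cases $\operatorname{ess\,sup}g=\infty$ and $\operatorname{ess\,inf}g=0$ need a further argument.

The most economical earlier proof of Theorem 1 that I know is that of Tahmasebi Birgani and Asgari [TA], who extend it to $(p,q)$-frame measures on locally compact abelian groups. They shorten the error estimate but keep all the steps above, including a translation lemma for Theorem 2.

For densities there is also an approach through Beurling density. Lai [L] used it to prove the qualitative part of Theorem 2 for Fourier frames. Gabardo and Lai [GL] obtained quantitative bounds, also for several windows, from Gabardo's convolution inequalities. Earlier uniformity results for orthogonal bases of exponentials appear in [JP] and [DHJ].

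### What is new

The new contribution is the proof, which rests on two choices.

1. We test on the entire set $E=\{h>B/A\}$ where Theorem 1 would fail, pairing $\mathbf 1_E$ with the translate of $\mathbf 1_E/h$. Both functions are automatically bounded, and their transforms have exactly the same modulus. This removes the reduction to bounded $h$, the error estimate and the limit.
2. For Theorem 2 we use all translations at once. This removes the level sets, the translation lemma and the separate cases.

The underlying idea, that translation changes a Fourier transform only by a phase, is the one used in [DL]. Exact comparisons between translated pieces of a self-similar measure also appear, for a different purpose, in recent work of Wang and Tang [WT, §3.1] and W.-J. Wang [W, §2].

## 2. The proofs

**Proof of Theorem 1.** Choose a Borel version $h\colon\mathbb R^d\to[0,\infty)$ of $d\omega/d\mu$ that vanishes off $F$. By the definition of $\omega$, every bounded Borel function $\varphi$ satisfies
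$$\int_{F+a}\varphi\,d\mu=\int_F\varphi(x+a)\,h(x)\,d\mu(x).\tag{2}$$
Let $E=\{h>B/A\}$. Define $f(x+a)=1/h(x)$ for $x\in E$, and $f=0$ off $E+a$. Then $0\le f\le A/B$, and (2) gives
$$\widehat{f\mu}(t)=e^{-2\pi i t\cdot a}\,\widehat{\mathbf 1_E\mu}(t),\qquad \int f^2\,d\mu=\int_E\frac{d\mu}{h}.$$
The lower bound in (1) for $\mathbf 1_E$ and the upper bound for $f$ now yield
$$A\,\mu(E)\;\le\;\int|\widehat{\mathbf 1_E\mu}|^2\,d\nu\;=\;\int|\widehat{f\mu}|^2\,d\nu\;\le\;\int_E\frac Bh\,d\mu .$$
But $B/h<A$ at every point of $E$, so $\mu(E)=0$. ∎

**Proof of Theorem 2.** Take $g$ Borel with values in $[0,\infty)$, and let $F=\{g>0\}$. For each $a$, the measure $\omega$ has $\mu$-density $g(x+a)/g(x)$ on $F$. By Theorem 1,
$$A\,g(x+a)\le B\,g(x)\qquad\text{for a.e. }x\in F.$$
By Fubini's theorem, for a.e. $x\in F$ this inequality holds for a.e. $a$. Hence $A\|g\|_\infty\le B\,g(x)$ for a.e. $x\in F$, which gives every assertion. ∎

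**Remark (sharpness).** If $\nu$ is Lebesgue measure, the middle term of (1) equals $\int|f|^2g\,d\mu$ by Plancherel's theorem. The optimal bounds are then $A=\operatorname{ess\,inf}_\mu g$ and $B=\operatorname{ess\,sup}_\mu g$, so $B/A$ cannot be improved.

**Remark (the extension in [TA]).** The proof of Theorem 1 works with the characters of a locally compact abelian group, and with other exponents. Suppose that $1<p,q<\infty$ and
$$A\|f\|_{L^p(\mu)}^q\le\|\widehat{f\mu}\|_{L^q(\nu)}^q\le B\|f\|_{L^p(\mu)}^q .$$
Take $E=\{h^{q(1-1/p)}>B/A\}$. The same two test functions give
$$(A/B)^{p/q}\mu(E)\le\int_E h^{1-p}\,d\mu .$$
Since $h^{1-p}<(A/B)^{p/q}$ on $E$, again $\mu(E)=0$.

## 3. The applications

The proof of the main theorem is complete. This section derives the three applications announced in [DL]. The arguments for Corollaries 3 and 5 are condensed from that paper. The argument for Corollary 4 is more direct than the original.

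**Corollary 3** ([DL, Theorem 1.5]). *Let $R$ be an expansive real matrix, and let $\tau_b(x)=R^{-1}(x+b)$, where $b$ ranges over a finite subset of $\mathbb R^d$. Let $X$ be the attractor, and let $\mu=\sum_b p_b\,\mu\circ\tau_b^{-1}$ be the invariant probability measure, with all $p_b>0$. Suppose that $\mu(\tau_bX\cap\tau_cX)=0$ for $b\ne c$. If $\mu$ has a frame measure, then all the $p_b$ are equal.*

*Proof.* For $c\ne b$, the measure $p_c\,\mu\circ\tau_c^{-1}$ is at most $\mu$ and is carried by $\tau_cX$, so it vanishes on $\tau_bX$. Thus $\mu(\tau_bS)=p_b\mu(S)$ for Borel $S\subset X$. Iterating gives $\mu(\tau_b^nS)=p_b^n\mu(S)$.

The maps $\tau_b^n$ and $\tau_c^n$ have the same linear part, so $\tau_c^n=\tau_b^n+a$ for some vector $a$. For this $a$ and $F=\tau_b^nX$, we have $\mu(F)>0$ and $\omega=(p_c/p_b)^n\mu|_F$. Theorem 1 gives $(p_c/p_b)^n\le B/A$ for all $n$. Hence $p_c\le p_b$ for all $b,c$. ∎

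The arithmetic conclusion of the next corollary uses, as in [DL], a theorem of Lagarias and Wang [LW, Theorem 4]. It is used nowhere else in this paper.

> If $D\subset\mathbb R$ has $N\ge2$ elements, $0\in D$, and $\{\sum_{j\ge1}N^{-j}d_j:d_j\in D\}$ has positive Lebesgue measure, then $\alpha D\subset\mathbb Z$ for some $\alpha>0$.

**Corollary 4** ([DL, Theorem 1.6]). *Let $\tau_i(x)=\lambda x+b_i$ on $\mathbb R$, where $0<\lambda<1$ and $0=b_1<\dots<b_N$. Suppose that the invariant probability measure $\mu=\sum_i p_i\,\mu\circ\tau_i^{-1}$, with all $p_i>0$, is absolutely continuous and has a tight frame measure. Then $p_1=\dots=p_N=\lambda=1/N$. Moreover, for some $\alpha>0$, the set $D=\{\alpha b_1,\dots,\alpha b_N\}$ lies in $\mathbb Z$ and tiles $\mathbb Z$.*

*Proof.* By Theorem 2, $\mu$ is normalized Lebesgue measure on a bounded Borel set $\Omega$. Invariance therefore reads
$$\mathbf 1_\Omega=\sum_{i=1}^N\frac{p_i}{\lambda}\,\mathbf 1_{\tau_i\Omega}\quad\text{a.e.}\tag{3}$$
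Let $m=\min\operatorname{supp}\mu$ and $b_{N+1}=\infty$. Suppose that $p_i=\lambda$ for all $i<k$. The set $\tau_k\Omega\cap(-\infty,\lambda m+b_{k+1})$ has positive measure, and the terms of (3) with $i>k$ vanish a.e. on it. So (3) shows that the positive number $p_k/\lambda$ is an integer at most $1$. By induction every $p_k$ equals $\lambda$, and therefore $\lambda=1/N$.

The attractor has positive Lebesgue measure, so the quoted theorem provides $\alpha$ with $D\subset\mathbb Z$. With $W=\alpha\Omega/N$, equation (3) becomes $\mathbf 1_{NW}=\sum_{d\in D}\mathbf 1_{W+d}$ a.e. Iteration gives
$$\mathbf 1_{N^nW}(x)=\sum_{d\in D}u_n(x-d)\quad\text{a.e.},\qquad
u_n=\sum_{d_1,\dots,d_{n-1}\in D}\mathbf 1_{W+Nd_1+\dots+N^{n-1}d_{n-1}}.\tag{4}$$

Fix $L\in\mathbb N$. By continuity of translation in $L^1$, the set $\bigcap_{j=-L}^{L}(W-jN^{-n})$ has positive measure for large $n$. We can therefore choose $x$ such that $x+j\in N^nW$ for all integers $|j|\le L$, and such that (4) holds throughout $x+\mathbb Z$.

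The function $v_L(j)=u_n(x+j)$ maps $\mathbb Z$ into $\{0,1\}$ and satisfies $\sum_{d\in D}v_L(j-d)=1$ for $|j|\le L$. A pointwise subsequential limit as $L\to\infty$ is the indicator of a set $T$ with $D\oplus T=\mathbb Z$. ∎

This argument does not need the fixed point condition, the Hu–Lau–Wang theorem or the self-replicating tiling sets used in [DL].

**Corollary 5** ([DL, Theorem 1.8]). *Let $0\le g\in L^2(\mathbb R^d)$, $\Omega=\{g>0\}$ and $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. Suppose that $\{e_\lambda\, g(\cdot-s):\lambda\in\Lambda,\ s\in J\}$ is an orthonormal basis of $L^2(\mathbb R^d)$. Then $\Omega$ tiles $\mathbb R^d$ by $J$, $g=|\Omega|^{-1/2}\mathbf 1_\Omega$ a.e., and $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$.*

*Proof.* Orthogonality for a fixed $\lambda$ gives $\int g(x-s)g(x-s')\,dx=0$ for $s\ne s'$. Since $g\ge0$, the sets $\Omega+s$ are disjoint up to null sets. By completeness they cover almost all of $\mathbb R^d$.

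The basis functions with a fixed $s$ therefore form an orthonormal basis of $L^2(\Omega+s)$. After translating and dividing by $g$, we see that $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(g^2dx)$. Theorem 2 makes $g$ constant a.e. on $\Omega$, and $\|g\|_2=1$ determines the constant. ∎
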